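\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{A sharp Bogomolny bound for systems of coupled scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the Bogomolny bound for relativistic systems of coupled scalar fields. For potentials with finitely many massive vacua, we find a necessary and sufficient condition for the energy in excess of the bound to control the squared distance to the minimum-energy kinks, uniformly even when these split into distant constituents. For two fields with a superpotential, the condition is read from the phase portrait of the first-order equations. For the quartic system of Bazeia, dos Santos and Ribeiro, we calculate the best constant at every coupling. The bound implies nonlinear stability of the kink family for all times, and geodesic motion of slow kinks.
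\end{abstract}
\maketitle

Solitons of coupled scalar fields are often found through first-order equations. When the potential derives from a superpotential, the static energy is a topological term plus a square \cite{Bog,BSR}. The kinks that make the square vanish solve the equations of motion and are linearly stable \cite{BSR,BNRT}. They frequently come in continuous families, whose members can separate into distant lumps \cite{SV,AGM}, and new families continue to be found \cite{AGGM}. The bound, however, only identifies the configurations that saturate it. Those that nearly saturate it are under control for one field \cite{HPW}, where asymptotic stability has also been studied \cite{KMMV,CLY}, and for several fields near a kink whose only zero mode is the translation \cite{Sch}. These results do not reach the families, which are degenerate and may remain noncompact after translations are removed. Moreover, the fluctuation spectrum of a generic member is not known in closed form \cite{AM}.

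In this paper we add a remainder term to the bound, in the spirit of the Bianchi--Egnell refinement of the Sobolev inequality \cite{BE}, and we determine exactly when this can be done. The general criterion does not require a superpotential. We then specialize it to first-order systems, calculate the best constant for the quartic system of Ref.~\cite{BSR}, and draw the consequences for time-dependent solutions. The results are the statements (I) to (IV) below. To our knowledge they are new; the known tools that enter the proofs are credited where they appear.

We work with $n$ real fields $\Phi$ in two-dimensional spacetime. The equation of motion and the static energy are
\begin{equation}
\Phi_{tt}-\Phi_{xx}+\nabla U(\Phi)=0,\qquad
E(\Phi)=\int_{-\infty}^{\infty}dx\left[\frac12|\Phi'|^2+U(\Phi)\right].\label{eom}
\end{equation}
The potential $U\geq0$ is smooth, is bounded away from zero at infinity, and has finitely many zeros, the vacua, where its Hessian $U''$ is positive definite. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms. Orthogonality always refers to $L^2$, and $c$, $C$ are positive constants that may change from line to line.

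Two distinct vacua $v_\pm$ define a sector $X$, the affine space of continuous configurations with $\Phi-v_\pm\in H^1(\mathbb R_\pm)$. We set $E_b=\inf_XE$ and $\Delta=E-E_b$. By a kink we mean a minimizer of the energy in its sector, and $\M$ is the set of kinks in $X$. Fluctuations are governed by
\begin{equation}
L_\Phi=-\frac{d^2}{dx^2}+U''(\Phi),\qquad Q_\Phi(u)=\langle u,L_\Phi u\rangle .
\end{equation}
For a kink $K$, the operator $L_K$ is nonnegative and its essential spectrum is strictly positive. We call $k(K)$ the number of its zero modes, and $P_K$ the projector onto them. Let $d_0(\Phi)$ and $d_1(\Phi)$ be the $L^2$ and $H^1$ distances from $\Phi$ to $\M$, infinite if $\M$ is empty. We ask whether there are $\delta,C>0$ such that
\begin{equation}
d_1(\Phi)^2\leq C\,\Delta(\Phi)\qquad\text{for all $\Phi\in X$ with $\Delta(\Phi)\leq\delta$}.\label{R}
\end{equation}
The power two cannot be lowered, since $\Delta\leq Cd_1^2$ near $\M$.

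The difficulty is that a configuration of nearly minimal energy may break into pieces. A \emph{chain} $\Gamma=(K_1,\dots,K_m)$ is a succession of kinks, its links, such that $K_i$ goes from $v_{i-1}$ to $v_i$, with $v_0=v_-$, $v_m=v_+$ and $\sum_iE(K_i)=E_b$. It is \emph{broken} if $m\geq2$, and we set $k(\Gamma)=\sum_ik(K_i)$. A sequence $\Phi^j$ \emph{tends to} $\Gamma$ if there are positions $x_i^j$, with $x^j_{i+1}-x^j_i\to\infty$, such that
\begin{equation}
\|\Phi^j-S(x^j)\|_1\to0,\qquad S(x^j)=v_-+\sum_{i=1}^m\left[K_i(\,\cdot-x^j_i)-v_{i-1}\right].\label{chain}
\end{equation}
The energies of widely separated pieces add up in the limit, so (\ref{chain}) implies $\Delta(\Phi^j)\to0$.

We need two preliminary facts. The first is a standard concentration-compactness property \cite{Lions}: \emph{if $\Delta(\Phi^j)\to0$, then a subsequence tends to a chain}. Since $E\geq\int\sqrt{2U}\,|\Phi'|\,dx$, the $\Phi^j$ are uniformly bounded, and the bound on their derivatives in $L^2$ makes them equicontinuous. Surround the vacua by small disjoint open balls, where $U$ is comparable to the squared distance to the center. Let $N^j$ be the set of $x$ for which $\Phi^j(x)$ lies in none of them. Each point of $N^j$ is the center of an interval of fixed length that carries at least a fixed amount of energy. Hence, along a subsequence, $N^j$ lies within a fixed distance of points $x_1^j<\dots<x_m^j$ of $N^j$ whose separations diverge. Between consecutive clusters $\Phi^j$ stays in one ball, whose center $v_i$ may be taken independent of $j$.

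Along a further subsequence, $\Phi^j(\,\cdot+x_i^j)$ converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a nonconstant $K_i$ going from $v_{i-1}$ to $v_i$. Lower semicontinuity gives $\sum_iE(K_i)\leq E_b$. On the other hand, any configurations with the same ends as the $K_i$ can be superposed in $X$, so their energies add up to at least $E_b$. Thus each $K_i$ is a kink and $\sum_iE(K_i)=E_b$. No energy is then lost in the limit. The convergence is strong in $H^1(-\ell,\ell)$ for every $\ell$, and the energy outside the intervals $|x-x_i^j|<\ell$ is arbitrarily small for large $\ell$ and $j$. There the energy controls the squared $H^1$ distance to the vacua, and (\ref{chain}) follows.

The second fact counts the soft modes. Let $\Phi^j$ tend to $\Gamma$, and let $Z^j$ be spanned by the zero modes of the links, translated to the positions $x_i^j$. These translates become orthogonal for different $i$, so $\dim Z^j=k(\Gamma)$ for large $j$. We claim that
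\begin{equation}
|Q_{\Phi^j}(u)|\leq o(1)\|u\|^2\quad(u\in Z^j),\qquad
Q_{\Phi^j}(u)\geq c\|u\|_1^2\quad(u\perp Z^j).\label{soft}
\end{equation}
The first estimate follows from (\ref{chain}) by dominated convergence. For the second, take cutoffs with $\sum_i\eta_i^2=1$, where $\eta_i=1$ around $x_i^j$ and all the variation occurs in the middle thirds of the gaps, with $\sup|\eta_i'|\to0$. On the support of $\eta_i$, the difference between $\Phi^j$ and the translate $\tilde K_i=K_i(\,\cdot-x_i^j)$ tends uniformly to zero. Therefore
\[
Q_{\Phi^j}(u)=\sum_i\left[Q_{\Phi^j}(\eta_iu)-\|\eta_i'u\|^2\right]
\geq c\sum_i\left[\|\eta_iu\|^2-\|P_{\tilde K_i}\eta_iu\|^2\right]-o(1)\|u\|^2 .
\]
For $u\perp Z^j$ the projections are $o(1)\|u\|$, and so $Q_{\Phi^j}(u)\geq c\|u\|^2$. Combining this with $Q_{\Phi^j}(u)\geq\|u'\|^2-C\|u\|^2$ gives (\ref{soft}). By the min-max principle, \emph{the spectrum of $L_{\Phi^j}$ below a fixed positive number consists of exactly $k(\Gamma)$ eigenvalues, and these tend to zero}.

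We can now give the general result.

\medskip\noindent
(I) \emph{The inequality (\ref{R}) holds if and only if both of the following conditions are met:}

(a) \emph{$\M$ is a smooth submanifold of $X$, whose tangent space at each $K$ is the space of zero modes of $L_K$;}

(b) \emph{for every chain $\Gamma$ there is a sequence $K^j\in\M$ that tends to $\Gamma$, and every such sequence has $k(K^j)=k(\Gamma)$ for large $j$.}

\noindent\emph{In this case $\omega^2=\inf_{K\in\M}\inf\left(\operatorname{spec}L_K\setminus\{0\}\right)$ is positive, and}
\begin{equation}
E(\Phi)\geq E_b+\frac12\,\omega^2\left(1-C\sqrt{\Delta}\right)d_0(\Phi)^2\qquad\text{\emph{for} }\Delta\leq\delta .\label{sharp}
\end{equation}
\emph{This is false with any larger constant in place of $\omega^2$.}
\medskip

Before proving it, we note that the kinks are uniformly bounded. Subtracting the static equations for two of them and multiplying by their difference, we get
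\begin{equation}
\|K-\tilde K\|_1\leq C\|K-\tilde K\|,\qquad K,\tilde K\in\M.\label{equiv}
\end{equation}
Together with weak lower semicontinuity, this shows that if $\M$ is not empty, each $\Phi$ has a nearest kink $K$ in $L^2$. It also shows that $u=\Phi-K$ obeys $d_1\leq\|u\|_1\leq Cd_1$.

Suppose first that (a) and (b) hold. If $\omega$ were zero, there would be kinks $K^j$ with positive spectral values tending to zero, and we could assume that they tend to a chain $\Gamma$. But (b) says that all $k(\Gamma)$ soft modes of $K^j$ are zero modes, a contradiction. So $\omega>0$, and $Q_K(u)\geq c\|u\|_1^2$ whenever $P_Ku=0$, uniformly in $K\in\M$. By (a), the difference $u$ between $\Phi$ and a nearest kink satisfies $P_Ku=0$. Hence there is $r>0$ such that, for $d_1(\Phi)\leq r$,
\begin{equation}
\Delta=\frac12Q_K(u)+O(\|u\|_1^3)=\frac12Q_K(u)\left[1+O(d_1)\right].\label{tube}
\end{equation}
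This gives (\ref{R}) and (\ref{sharp}) inside the tube $d_1\leq r$.

It remains to show that a small excess of energy forces $\Phi$ into the tube. Otherwise there is a sequence with $d_1(\Phi^j)>r$ that tends to a chain $\Gamma$, with positions $x^j$. By (b) there are kinks $K^j$ tending to the same chain, with positions $z^j$. We join $\Phi^j$ to $K^j$ by a path in three parts: the segment from $\Phi^j$ to $S(x^j)$, the superpositions $S\big((1-s)x^j+sz^j\big)$ with $0\leq s\leq1$, and the segment from $S(z^j)$ to $K^j$. Any choice of one point on each path tends to $\Gamma$, so the maximum of $\Delta$ along the path tends to zero. Yet $d_1$ takes the value $r$ somewhere on the path, and there (\ref{tube}) gives $\Delta\geq cr^2$. This contradiction proves (\ref{R}) and (\ref{sharp}).

Suppose now that (\ref{R}) holds. Applied to $S(x^j)$, it shows that every chain is a limit of kinks. To get (a) we use the relation between quadratic growth and the Morse--Bott property, known in finite dimensions \cite{RB}. Fix $K\in\M$. By the implicit function theorem, the solutions of $(1-P_K)E'(\Phi)=0$ near $K$ form a smooth graph $\Phi_z=K+z+h(z)$ over the zero modes $z$, with $P_Kh=0$ and $h=O(\|z\|^2)$. This graph contains all nearby kinks. The function $f(z)=\Delta(\Phi_z)\geq0$ has vanishing Hessian at $z=0$. For small $z$, let $\Phi_{z_0}$ be a nearest kink to $\Phi_z$. Since $f$ and its gradient vanish at $z_0$, we have
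\[
\|z-z_0\|^2\leq d_1(\Phi_z)^2\leq Cf(z)\leq o(1)\|z-z_0\|^2\qquad(z\to0).
\]
Thus $z=z_0$, the graph consists of kinks, and (a) holds.

Next take $u\in H^1$ with $P_Ku=0$. From (a) and (\ref{equiv}) we get $d_0(K+su)=|s|\,\|u\|+o(s)$, while $\Delta(K+su)=\frac12s^2Q_K(u)+O(s^3)$. This shows that $\omega^2$ cannot be increased in (\ref{sharp}). With (\ref{R}), it also gives $Q_K(u)\geq c\|u\|^2$ uniformly in $K$. So if $K^j$ tends to $\Gamma$, its $k(\Gamma)$ soft eigenvalues vanish for large $j$. This is (b), and (I) is proved.

Two consequences of (\ref{R}) are immediate. If $\Phi$ is any static solution with small $\Delta$, then $0=E'(\Phi)u=Q_K(u)+O(\|u\|_1^3)$, and so $u=0$: there is an interval of energies above $E_b$ with no static solution. Also, since $\|\Phi'-K'\|^2\leq4E(\Phi)+4E_b$, the estimate $\inf_{K\in\M}\|\Phi'-K'\|^2\leq C\Delta$ holds in the whole sector, with no smallness assumption.

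Let us now turn to the potentials of Ref.~\cite{BSR}, which have the form $U=\frac12|\nabla W|^2$. Here
\begin{equation}
E=W(v_-)-W(v_+)+\frac12\|F(\Phi)\|^2,\qquad F(\Phi)=\Phi'+\nabla W(\Phi).\label{bog}
\end{equation}
We consider a BPS sector, in which a finite succession of solutions of $F=0$ leads from $v_-$ to $v_+$. Then $E_b=W(v_-)-W(v_+)$, and the chains are exactly these successions. Differentiating (\ref{bog}) twice gives
\begin{equation}
Q_\Phi(u)=\|D_\Phi u\|^2+\int dx\,F\cdot W'''(u,u),\qquad D_\Phi=\frac{d}{dx}+W''(\Phi).\label{QD}
\end{equation}
Let $\nu(v)$ be the number of negative eigenvalues of $W''(v)$. We use two standard facts \cite{Schwarz}. For $\Phi$ going from $v$ to $v'$, the operator $D_\Phi:H^1\to L^2$ is Fredholm of index $\nu(v)-\nu(v')$. If $F(\Phi)=0$, its kernel is isomorphic to the intersection of the tangent spaces to the unstable manifold of $v$ and the stable manifold of $v'$. Thus a link has $k\geq\nu(v)-\nu(v')$, with equality exactly when these manifolds meet transversally along it. We then call the link \emph{transversal}. This is automatic if $v$ is a local maximum or $v'$ is a local minimum of $W$.

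\medskip\noindent
(II) \emph{In a BPS sector, (\ref{R}) holds if all links of all chains are transversal. The converse is true if $v_-$ is a local maximum or $v_+$ is a local minimum of $W$. For two fields, in every BPS sector, (\ref{R}) holds if and only if no broken chain has a link joining two saddle points of $W$.}
\medskip

The first assertion follows from the gluing argument of Morse homology \cite{Schwarz}, and is an $L^2$ analogue of Lipschitz shadowing \cite{PT}. If (\ref{R}) failed, there would be a sequence tending to a chain $\Gamma$, with $d_1(\Phi^j)^2>j\Delta(\Phi^j)$. The last term in (\ref{QD}) is $o(1)\|u\|_1^2$, so (\ref{soft}) gives $\|D_{\Phi^j}u\|\geq c\|u\|_1$ for $u\perp Z^j$. By transversality, $\dim Z^j=\nu(v_-)-\nu(v_+)$. The restriction of $D_{\Phi^j}$ to the complement of $Z^j$ therefore has index zero, and so it has a uniformly bounded inverse. We write $F(\Phi^j+u)=F(\Phi^j)+D_{\Phi^j}u+N(u)$, where $N(0)=0$ and $N$ has Lipschitz constant $O(s)$ on the ball $\|u\|_1\leq s$. The contraction principle gives a zero of $F$ with $\|u\|_1^2\leq C\|F(\Phi^j)\|^2=2C\Delta(\Phi^j)$, a contradiction.

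For the converse, the hypothesis makes every $K\in\M$ transversal. Then (b) gives $k(\Gamma)=\nu(v_-)-\nu(v_+)$ for each chain, which forces every link to be transversal.

For two fields, a link has $k=1$ and fails to be transversal when it joins two saddles, and it is transversal otherwise. This settles the sectors in which one end is an extremum of $W$. If both ends are saddles, so are all the vacua of any chain. Here $\M$ consists of the translates of at most two kinks, each with $k=1$, so (a) holds. A broken chain has $k(\Gamma)\geq2$, so (b) holds exactly when there is none. This proves (II).

We now examine particular systems. Linear stability of all the kinks is not enough for (\ref{R}), as the example
\begin{equation}
W=f(\phi)\left[1-f(\chi)\right],\qquad f(s)=\tfrac13s^3-s,
\end{equation}
shows. Its critical points are finite in number and nondegenerate, and $|\nabla W|\to\infty$ at infinity. The sides of the square with corners $(\pm1,\pm1)$ are orbits of $F=0$. One side joins the maximum $(-1,1)$ to the minimum $(1,1)$. The other three form a chain whose middle link joins the saddles $(-1,-1)$ and $(1,-1)$. So (\ref{R}) fails in this sector.

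Ref.~\cite{BSR} contains two coupled systems with isolated vacua. The sixth-degree one has $W=\frac12\lambda(\phi^2\chi^2-a^2\phi^2-a^2\chi^2)$. Its four saddles lie on one level of $W$, so no link joins them, and (\ref{R}) holds in all its BPS sectors. The quartic one has
\begin{equation}
W=\lambda\left(\tfrac13\phi^3-a^2\phi\right)+\tfrac12\mu\phi\chi^2 .\label{BNRT}
\end{equation}
For $\lambda\mu>0$ it has two extrema and two saddles, the latter on the level $W=0$. For $\lambda\mu<0$ it has only two vacua, and hence no broken chain. Again (\ref{R}) holds in all BPS sectors. Although the general kink profile of this system is not available in closed form, the best constant can be found exactly.

\medskip\noindent
(III) \emph{For the system (\ref{BNRT}) with $\lambda\mu\neq0$, in the sector joining $(-a,0)$ to $(a,0)$, the bound (\ref{sharp}) holds with $E_b=\frac43|\lambda|a^3$ and}
\begin{equation}
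\frac{\omega^2}{\lambda^2a^2}=
\begin{cases}
\sigma^2,&0<|\sigma|\leq1,\\
2|\sigma|-1,&1\leq|\sigma|\leq2,\\
3,&|\sigma|\geq2,
\end{cases}
\qquad\sigma=\frac\mu\lambda .\label{omega}
\end{equation}
\medskip

To show this we rescale, and change the sign of $W$ if necessary, so that $\lambda=a=1$. For the kink $\phi=\tanh x$, $\chi=0$, the operator $L_K$ is diagonal, with potentials $4-6\sech^2x$ and $\sigma^2-\sigma(\sigma+1)\sech^2x$. The potential $m^2-l(l+1)\sech^2x$, with $l>0$, has continuum $[m^2,\infty)$ and bound states $m^2-(l-i)^2$ for integers $0\leq i<l$. For $-1<l\leq0$ it has only the continuum. Hence the lowest nonzero spectral value of this kink is the one in (\ref{omega}). For $\sigma<0$ there is no other kink, because the unstable manifold of $(-1,0)$ lies on the $\phi$ axis. For $\sigma>0$ we let $\omega^2$ stand for the value (\ref{omega}), and we must prove that no other kink has nonzero spectrum below it.

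With $y=\sqrt{\sigma/2}\,\chi$ and $Y=y^2$, the first-order equations read
\begin{equation}
\phi'=g\equiv1-\phi^2-Y,\qquad y'=-\sigma\phi y .\label{first}
\end{equation}
Along every kink we have $g\geq0$. Indeed $g'=2\phi(\sigma Y-g)$. If $g<0$ and $\phi\leq0$ at some point, both $g$ and $\phi$ decrease from there on, and $\phi$ is unbounded. The case $\phi\geq0$ is the same under the symmetry $x\to-x$, $\phi\to-\phi$. It follows that $|\phi|\leq1$, and also $Y<1$, since the points $\phi=0$, $Y=1$ are vacua. For $\sigma\geq1/2$ we have the stronger restriction
\begin{equation}
|\phi|\leq1-Y.\label{region}
\end{equation}
To see it, note that $h=\phi+Y-1$ is negative where $\phi=0$. Beyond that point $0\leq\phi\leq1$ and $h'+(1+2\sigma\phi)h=(1-2\sigma)\phi(1-\phi)\leq0$, so $h$ stays negative. The region $\phi\leq0$ follows by symmetry.

By (\ref{QD}), $L_K=D^\dagger D$ with $D=D_K$, and this has the same nonzero spectrum as $DD^\dagger$. It therefore suffices to prove $DD^\dagger\geq\omega^2$. We do this by completing a second square. Let $M=W''(K)$ and
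\[
T=\begin{pmatrix}\alpha\phi&\beta y\\ \beta y&(\gamma-\kappa Y)\phi\end{pmatrix},
\]
where $\alpha,\beta,\gamma,\kappa$ are constants. An integration by parts gives
\begin{equation}
\|D^\dagger u\|^2-\omega^2\|u\|^2=\|u'+Tu\|^2+\int dx\,u\cdot Ru,\qquad
R=M^2+M'-T^2+T'-\omega^2 ,
\end{equation}
where the primes on $M$ and $T$ are derivatives in $x$. Using (\ref{first}) and $g+\phi^2+Y=1$, we find
\begin{align}
R_{11}&=(2+\alpha-\omega^2)g+(4-\alpha^2-\omega^2)\phi^2+(2\sigma-\beta^2-\omega^2)Y,\nonumber\\
R_{12}&=\phi y\left[2\sqrt{2\sigma}-\beta(\alpha+\gamma+\sigma)+\beta\kappa Y\right],\label{Rij}\\
R_{22}&=(\sigma+\gamma-\omega^2)g+(\sigma^2-\gamma^2-\omega^2)\phi^2+(2\sigma-\beta^2-\omega^2)Y
+\kappa Y\left[(2\sigma+2\gamma-\kappa Y)\phi^2-g\right].\nonumber
\end{align}
We choose the constants so that $R\geq0$ pointwise, in three ranges of the coupling.

For $0<\sigma\leq3/4$ we take $\gamma=\kappa=0$, $\alpha=\sqrt{4-\sigma^2}$ and $\beta=2\sqrt{2\sigma}/(\alpha+\sigma)$. Then $R_{12}=0$, and the coefficients of $g$ and $\phi^2$ are nonnegative. The remaining condition $\beta^2\leq2\sigma-\sigma^2$ is equivalent to $(2-\sigma)\alpha\geq2$. It holds because $(2-\sigma)\alpha\geq5\sqrt{55}/16$.

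For $\sigma\geq2$ we take $\kappa=0$, $\alpha=\gamma=1$ and $\beta=2\sqrt{2\sigma}/(2+\sigma)\leq1$. Again $R_{12}=0$, and all the coefficients on the diagonal are nonnegative.

For $3/4\leq\sigma\leq2$ we take
\[
\alpha=1,\qquad\beta=\sqrt{\sigma/2},\qquad\gamma=\max(\sigma-1,0),\qquad\kappa=\tfrac14(3-\sigma-\gamma)\geq0 .
\]
Then $\omega^2=\sigma^2-\gamma^2\leq\sigma+\gamma$. Also $2\sigma-\beta^2-\omega^2-\kappa$ vanishes for $\sigma\geq1$, and equals $\frac14(1-\sigma)(4\sigma-3)\geq0$ for $\sigma\leq1$. Hence (\ref{Rij}) gives
\[
R_{11}\geq\kappa(4-3Y),\qquad R_{12}=\kappa\beta\phi y(4+Y),\qquad
R_{22}\geq\kappa Y\left[Y+(1+2\sigma+2\gamma-\kappa Y)\phi^2\right].
\]
By (\ref{region}), $Y\geq Z\phi^2$ with $Z=Y/(1-Y)^2$. So $R_{22}\geq\kappa\beta^2\phi^2YH$, where
\[
H=\frac2\sigma\left(Z+1+2\sigma+2\gamma-\kappa Y\right),
\]
and it is enough to show that $(4-3Y)H\geq(4+Y)^2$. For $\sigma\leq1$ we have $H=\frac2\sigma(Z+1-\frac34Y)+4+\frac12Y$, which decreases with $\sigma$. For $\sigma\geq1$, $H$ is affine in $1/\sigma$. We need then only consider $\sigma=1$, where $H=2Z+6-Y$, and $\sigma=2$, where $H=Z+7$. The identity
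\[
4-3Y-19Y(1-Y)^2=Y(2Y-1)^2+(1-Y)(23Y^2-19Y+4)
\]
shows that $(4-3Y)Z\geq19Y^2$, since the last quadratic has no real root. Thus $(4-3Y)H-(4+Y)^2$ is at least $40Y^2-30Y+8$ for $\sigma=1$, and at least $18Y^2-29Y+12$ for $\sigma=2$. Both have negative discriminant, and so both are positive. This proves (III).

In words, the one-component kink is the softest of the whole family at every coupling. In particular, for $0<\sigma\leq1$ no member of the family has a vibrational mode below the continuum.

The next question is what the improved bound says about the time evolution. The Cauchy problem for (\ref{eom}) is globally well posed in $X\times L^2$, since the nonlinearity is locally Lipschitz and the energy bounds the field pointwise. The quantity $\|\Phi_t\|^2+2\Delta(\Phi)$ is conserved. We give $\M$ the $L^2$ metric, which is complete by (\ref{equiv}).

\medskip\noindent
(IV) \emph{Suppose that (\ref{R}) holds, and let $\varepsilon$ be small. If $d_1(\Phi)+\|\Phi_t\|\leq\varepsilon$ at $t=0$, then $d_1(\Phi)+\|\Phi_t\|\leq C\varepsilon$ for all $t$. Moreover, if $G(s)$ is a unit-speed geodesic of $\M$, the solution with $\Phi(0)=G(0)$ and $\Phi_t(0)=\varepsilon G_s(0)$ obeys}
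\begin{equation}
\|\Phi(t)-G(\varepsilon t)\|_1\leq C\varepsilon^2e^{C\varepsilon|t|}\qquad\text{\emph{for all} }t.\label{geo}
\end{equation}
\emph{The constants and the threshold for $\varepsilon$ do not depend on the initial kink or on the geodesic.}
\medskip

The first part follows at once from (\ref{R}) and the conservation law. The second justifies Manton's approximation \cite{Manton}, which was applied formally to the system (\ref{BNRT}) in Ref.~\cite{AGMT}. A theorem of this type for vortices is due to Stuart \cite{Stuart}, and we use a similar modulation of the soliton parameters.

Because of the uniform gap, $P_K$ extends to a tube of fixed radius around $\M$ as the integral of the resolvent of $L_\Phi$ over the circle of radius $\omega^2/2$ about zero. The extension and its derivatives in $\Phi$ are uniformly bounded operators from $H^{-1}$ to $H^1$. We set $B(\xi,\eta)=(\partial_\xi P)\eta$. Differentiating $P^2=P$ shows that $B(\xi,\cdot)$ sends tangent vectors to normal ones, and normal vectors to tangent ones. The geodesic equation is $G_{ss}=B(G_s,G_s)$.

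For $t\geq0$ we write
\[
\Phi=K+u,\quad P_Ku=0,\qquad\Phi_t=p+w,\quad p=P_K\Phi_t,\qquad\rho=\|u\|_1+\|w\| .
\]
The implicit function theorem defines a $C^1$ curve $K(t)\in\M$, with $K(0)=G(0)$, as long as $u$ is small. The expansion (\ref{tube}) and $\|\Phi_t\|^2+2\Delta=\varepsilon^2$ keep $\|p\|_1+\rho\leq C\varepsilon$, so the decomposition persists for all times. Differentiating $P_Ku=0$ gives $\dot K=p+B(\dot K,u)=p+O(\varepsilon\rho)$, and hence $\dot u=w+O(\varepsilon\rho)$. Since $P_KL_K=0$, the equation of motion gives
\[
\dot p=B(p,p)+B(p,w)+O(\varepsilon^2\rho+\rho^2).
\]
Here the errors are measured in $H^1$. The term $B(p,w)$ is the time derivative of $B(p,u)$, up to $O(\varepsilon^2\rho)$. The tangent vector $q=p-B(p,u)$ then satisfies
\begin{equation}
\dot K=q+O(\varepsilon\rho),\qquad\dot q=B(q,q)+O(\varepsilon^4+\rho^2).\label{mod}
\end{equation}
As $B(q,q)$ is normal, $d\|q\|^2/dt=O(\varepsilon^5+\varepsilon\rho^2)$, with $\|q(0)\|=\varepsilon$. Energy conservation and (\ref{tube}) give
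\[
c\rho^2\leq\varepsilon^2-\|p\|^2\leq\varepsilon^2-\|q\|^2+C\varepsilon^2\rho .
\]
Therefore $\rho^2\leq C\varepsilon^4+C\varepsilon\int_0^t(\varepsilon^4+\rho^2)\,dt'$, and Gronwall's lemma yields $\rho\leq C\varepsilon^2e^{C\varepsilon t}$. In the slow time $s=\varepsilon t$, Eqs.~(\ref{mod}) now say that $(K,q/\varepsilon)$ solves the geodesic equations, with the initial data of $(G,G_s)$ and with errors $O(\varepsilon^2e^{Cs})$. Both velocities are bounded, and $B$ is uniformly Lipschitz on $\M$. A second use of Gronwall's lemma gives (\ref{geo}), and negative times follow by time reversal.

This result also shows that the stable object is the family, and in general not the individual kink. By the Hopf--Rinow theorem, any two kinks in a connected component of $\M$ are joined by a geodesic. By (\ref{geo}), an arbitrarily small initial velocity then carries the first arbitrarily close to the second. For the system (\ref{BNRT}) with $\lambda\mu>0$, the family in (III) is connected and contains pairs of lumps at any large separation \cite{SV,AGM}. Thus every one of its kinks, although linearly stable, is split into two lumps as distant as one wishes by a suitable arbitrarily small perturbation. By (IV), the field nevertheless stays close to the family forever.

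In summary, we have characterized the sectors in which the Bogomolny bound admits a quadratic remainder, reduced the criterion for two fields to the inspection of a phase portrait, and found the best constant for the quartic system. Some limitations remain. The numbers $\delta$ and $C$ come from a compactness argument and, unlike $\omega$, are not explicit. Massless vacua are excluded, and with them the remaining coupled system of Ref.~\cite{BSR}, which has a line of vacua. Finally, (IV) does not assert that the radiation disperses. The absence of vibrational modes for $0<\sigma<1$ suggests this range as a natural place to study asymptotic stability of a degenerate family.

\begin{thebibliography}{99}
\bibitem{Bog} E.B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).
\bibitem{BSR} D. Bazeia, M.J. dos Santos and R.F. Ribeiro, Phys. Lett. A {\bf 208}, 84 (1995).
\bibitem{BNRT} D. Bazeia, J.R.S. Nascimento, R.F. Ribeiro and D. Toledo, J. Phys. A {\bf 30}, 8157 (1997).
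\bibitem{SV} M.A. Shifman and M.B. Voloshin, Phys. Rev. D {\bf 57}, 2590 (1998).
\bibitem{AGM} A. Alonso Izquierdo, M.A. Gonz\'alez Le\'on and J. Mateos Guilarte, Phys. Rev. D {\bf 65}, 085012 (2002).
\bibitem{AGGM} A. Alonso-Izquierdo, M.A. Gonz\'alez Le\'on, A. Gonz\'alez-Parra and J. Mart\'in-Vaquero, arXiv:2603.06086.
\bibitem{HPW} D.B. Henry, J.F. Perez and W.F. Wreszinski, Commun. Math. Phys. {\bf 85}, 351 (1982).
\bibitem{KMMV} M. Kowalczyk, Y. Martel, C. Mu\~noz and H. Van Den Bosch, Ann. PDE {\bf 7}, 10 (2021).
\bibitem{CLY} G. Chen, Y. Li and Z. Yang, arXiv:2611.13279.
\bibitem{Sch} M. Schatzman, ESAIM Control Optim. Calc. Var. {\bf 8}, 965 (2002).
\bibitem{AM} A. Alonso-Izquierdo and J. Mateos Guilarte, JHEP {\bf 01}, 125 (2014).
\bibitem{BE} G. Bianchi and H. Egnell, J. Funct. Anal. {\bf 100}, 18 (1991).
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 109 (1984).
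\bibitem{RB} Q. Rebjock and N. Boumal, arXiv:2303.00096.
\bibitem{Schwarz} M. Schwarz, \emph{Morse Homology} (Birkh\"auser, Basel, 1993), Chap.~2.
\bibitem{PT} S.Yu. Pilyugin and S. Tikhomirov, Nonlinearity {\bf 23}, 2509 (2010).
\bibitem{Manton} N.S. Manton, Phys. Lett. B {\bf 110}, 54 (1982).
\bibitem{AGMT} A. Alonso Izquierdo, M.A. Gonz\'alez Le\'on, J. Mateos Guilarte and M. de la Torre Mayado, Phys. Rev. D {\bf 66}, 105022 (2002).
\bibitem{Stuart} D. Stuart, Commun. Math. Phys. {\bf 159}, 51 (1994).
\end{thebibliography}
\end{document}
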